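\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Green--Sawhney bound for the Furstenberg--S\'ark\"ozy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

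\begin{document}

\begin{abstract}
We give a short proof that a subset of $\{1,\dots,X\}$ with no non-zero square difference has size $O(Xe^{-c\sqrt{\log X}})$. The proof is an energy increment driven by one fixed random dilation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We reprove the following theorem of Green and Sawhney \cite[Theorem~1.1]{GS}. Here $[X]=\{1,\dots,X\}$, and a set is \emph{square-difference-free} if no two of its elements differ by the square of a positive integer.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that, for every integer $X\ge 10$, every square-difference-free set $A\subseteq[X]$ satisfies
\[ |A|\le X\exp(-c_0\sqrt{\log X}). \]
\end{theorem}

The only results we quote are Dirichlet's approximation theorem, Poisson summation for a Gaussian, M\"obius inversion and Chebyshev's bound $\pi(x)\ll x/\log x$.

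\subsection{History}

Let $\alpha$ be the density of a square-difference-free subset of $[X]$. Answering a question of Lov\'asz, Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar} showed that $\alpha=o(1)$, the latter with the bound $\alpha\le(\log X)^{-1/3+o(1)}$. Pintz, Steiger and Szemer\'edi \cite{PSS} replaced the exponent $\frac13$ by $c\log\log\log\log X$, and Bloom and Maynard \cite{BM} replaced it by $c\log\log\log X$.

Green and Sawhney obtained Theorem~\ref{thm:main} by a density increment. They transfer the global hypercontractivity theorem of Keller, Lifshitz and Marcus \cite{KLM} to the integers, and apply the resulting level $d$ inequality separately to denominators of each factorisation type.

Two stronger results appeared in 2026. Fan and Lott \cite{FL} proved that
\begin{equation}\label{eq:FL}
\alpha\le\exp(-c\sqrt{\log X\log\log X})
\end{equation}
for large $X$. They use the van der Corput method of Kamae and Mend\`es France \cite{KM}, in which one constructs a non-negative cosine polynomial with square frequencies and a small constant term. Theirs is the simplest earlier proof of Theorem~\ref{thm:main} known to us, and the closest to the one given here. A preprint of OpenAI \cite{OAI} announces the power saving $\alpha\ll X^{-c}$, by a much longer argument based on reflection positivity.

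In the other direction, Ruzsa \cite{Ruz} constructed square-difference-free sets of size $\gg X^{0.733}$, and Krachun \cite{Kra} has raised the exponent to $0.752$.

\subsection{Gauss sums as probabilities}

A normalised quadratic Gauss sum with denominator $r$ has modulus $O(r^{-1/2})$. Our main idea is to read $r^{-1/2}$ as the probability that $r$ divides a random integer $Y$.

Let $\En(d)$ be, roughly, the proportion of the Fourier energy of $A$ which lies near fractions $a/q$ with $q\mid d^2$. These fractions contribute positively to the circle method's prediction $u(d)$ for the number of differences $(dn)^2$ in $A$. If $u(d)$ is negligible, the other fractions must cancel them. A fraction for which $ad^2/q$ has denominator $r$ takes part in this cancellation with weight $O(r^{-1/2})$, and the same fraction is counted by $\En(dY)$ with probability at least $r^{-1/2}$. So replacing $d$ by $dY$ increases the energy by a constant factor on average. Since $\En(1)\gg\alpha$ and $\En\le1$, it is enough to repeat this step $c\sqrt{\log X}$ times.

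The one obstacle is that $Y$ is usually far larger than $X$, whereas $u(d)$ is known to be negligible only for small $d$. However, we need only an average of $u$, and M\"obius inversion reduces that average to small values of $d$.

Several ingredients come from earlier work. Slijep\v{c}evi\'c \cite{Sli} combined Gauss sums along a chain of dilations, and energy increments were applied to this problem in \cite{PSS} and by Green \cite{Gre}. The Gaussian weight, its evaluation on the whole circle (Lemma~\ref{lem:theta}), the use of the sector $|\arg w|\le\pi/4$ and the truncated M\"obius inversion (Lemma~\ref{lem:mobius}) are all found, in slightly different form, in \cite[Section~5]{FL}. Fan and Lott also interpret their weights using the standard model of a random smooth number, of which $Y$ is an instance.

What is new is the iteration of $Y$, which replaces the central part of \cite{FL}. There the authors design a continuous mixture of multiplicative weights, with different formulae at small and large primes. They then prove, by a sequence of divisor sum estimates, that the weighted Gauss sums are close to positive reals. Here no weights have to be designed, and positivity is the pointwise inequality \eqref{eq:pointwise}, which merely restates the bound for a Gauss sum. All that remains to estimate is a truncation error, and for this the trivial bound on Gauss sums suffices. Some of the apparatus of \cite{FL} serves to gain the factor $\log\log X$ in \eqref{eq:FL}. To allow a fair comparison, we show at the end that our iteration gives \eqref{eq:FL} too, with only the truncation estimate changed.

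\subsection{Structure of the paper}

Section~\ref{sec:random} defines $Y$ and proves a tail estimate for products of copies of it. Section~\ref{sec:theta} contains the exponential sum estimate. In Section~\ref{sec:energy} we prove the energy increment and deduce Theorem~\ref{thm:main} from a bound for its error term, which is supplied in Section~\ref{sec:complete}. Section~\ref{sec:limit}, which is not needed for Theorem~\ref{thm:main}, recovers \eqref{eq:FL}.

\subsection{Notation}

We write $\N$ for the positive integers, $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. The letter $p$ denotes a prime, $\mu$ is the M\"obius function and $\tau$ counts divisors. Implied constants are absolute. Unless we say otherwise $X$ is sufficiently large, and throughout
\[ L:=\log X,\qquad R:=X^{1/16}. \]
Chebyshev's bound is used in the following form, obtained by partial summation:
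\begin{equation}\label{eq:cheb}
\sum_{p\le x}p^{-1/2}\ll\frac{\sqrt x}{\log x}\qquad(x\ge2).
\end{equation}

\section{Random dilations}\label{sec:random}

\begin{definition}
Let $Y:=\prod_{p\le X}p^{v_p}$, where the $v_p$ are independent non-negative random integers with $\Prob(v_p\ge k)=p^{-k/2}$ for $k=0,1,2,\dots$. Let $D_j$ be the product of $j$ independent copies of $Y$, with $D_0=1$.
\end{definition}

By independence,
\begin{equation}\label{eq:Y}
\Prob(n\mid Y)=n^{-1/2}\qquad\text{for all }n\in[X].
\end{equation}
The next lemma shows that $D_j$ is unlikely to share a large factor with any given element of $[X]$. It is the source of the exponent $\frac12$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:tail}
There is an absolute constant $c>0$ such that, for $q\in[X]$ and $0\le j\le c\sqrt L$,
\[ \sum_{n\mid q,\ n>R}\tau(n)\,\Prob(n\mid D_j)\le\exp\Big({-\frac{L}{32\log L}}\Big). \]
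\end{lemma}

\begin{proof}
We use Rankin's trick with exponent $\eta:=1/\log L\le\frac14$. Since $L^\eta=e$ and $q$ has at most $\eta L$ prime factors greater than $L$, \eqref{eq:cheb} gives
\[ \sum_{p\mid q}p^{\eta-1/2}\le e\sum_{p\le L}p^{-1/2}+\eta L\cdot eL^{-1/2}\ll\eta\sqrt L. \]
Hence, for some absolute constant $C>0$,
\begin{equation}\label{eq:euler}
\sum_{n\mid q}\tau(n)n^{\eta-1/2}\le\prod_{p\mid q}\big(1-p^{\eta-1/2}\big)^{-2}\le\exp(C\eta\sqrt L).
\end{equation}
Put $F(d):=\sum_{n\mid(d,q)}\tau(n)n^\eta$. By \eqref{eq:Y}, the left side of \eqref{eq:euler} is $\E F(Y)$. Every divisor of $(dd',q)$ has the form $nn'$ with $n\mid(d,q)$ and $n'\mid(d',q)$, and $\tau(nn')\le\tau(n)\tau(n')$, so $F(dd')\le F(d)F(d')$. The sum in the lemma is therefore at most
\[ R^{-\eta}\,\E F(D_j)\le R^{-\eta}\big(\E F(Y)\big)^j\le\exp\big({-\eta L/16}+Cj\eta\sqrt L\big), \]
and we may take $c=1/(32C)$.
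\end{proof}

\section{Gaussian weights and exponential sums}\label{sec:theta}

For $\theta\in[-\frac12,\frac12]$, let $q$ be the least positive integer with $\|q\theta\|\le X^{-1/2}$, and let $a$ be the nearest integer to $q\theta$. Then $(a,q)=1$ by minimality, and $q\le X^{1/2}$ by Dirichlet's theorem. Put
\[ z:=1-2iX\Big(\theta-\frac aq\Big). \]
From now on $a$, $q$ and $z$ always denote these functions of $\theta$. Taking the principal square root, and noting that $\Re z=1$, we have
\begin{equation}\label{eq:z}
|z|\ge1,\qquad q|z|\le3X^{1/2},\qquad|\arg z^{-1/2}|\le\pi/4.
\end{equation}
For $d\in\N$ define
\[ \Theta_d(\theta):=\frac{d}{\sqrt X}\sum_{n\in\Z}e^{-\pi(dn)^2/X}e\big((dn)^2\theta\big),\qquad
g_\theta(d):=\frac1q\sum_{x\in\Z/q\Z}e\Big(\frac{a(dx)^2}{q}\Big). \]
The following estimate holds for every $\theta$, so there are no minor arcs.

\begin{lemma}\label{lem:theta}
Let $d\in\N$ and $r:=q/(q,d^2)$. Then
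\[ |g_\theta(d)|\le\sqrt{2/r}\qquad\text{and}\qquad\big|\Theta_d(\theta)-z^{-1/2}g_\theta(d)\big|\le3d^2X^{-1/4}. \]
\end{lemma}

\begin{proof}
For $m\in\Z$ let $G_m:=q^{-1}\sum_{x\in\Z/q\Z}e((ad^2x^2+mx)/q)$. Expanding the square and writing the two variables as $x+t$ and $x$, we get
\[ |G_m|^2\le\frac1{q^2}\sum_{t\in\Z/q\Z}\Big|\sum_{x\in\Z/q\Z}e\Big(\frac{2ad^2tx}{q}\Big)\Big|=\frac{(2ad^2,q)}{q}\le\frac2r\le\frac{2d^2}{q}. \]
Since $G_0=g_\theta(d)$, this proves the first claim.

Next, $\Theta_d(\theta)=\sum_ne(ad^2n^2/q)f(n)$, where $f(t):=dX^{-1/2}e^{-\pi zd^2t^2/X}$. This Gaussian has Fourier transform $\int_\R f(t)e(-\xi t)\,dt=z^{-1/2}e^{-\pi X\xi^2/(d^2z)}$, so Poisson summation in each residue class modulo $q$ gives
\[ \Theta_d(\theta)=z^{-1/2}\sum_{m\in\Z}G_m\exp\Big({-\frac{\pi Xm^2}{d^2q^2z}}\Big). \]
The term $m=0$ is $z^{-1/2}g_\theta(d)$. As $\Re(1/z)=|z|^{-2}$, the exponential has modulus $e^{-\pi m^2/T^2}$ with $T:=dq|z|X^{-1/2}$. Now $\sum_{m\ne0}e^{-\pi m^2/T^2}\le\int_\R e^{-\pi t^2/T^2}dt=T$, so by \eqref{eq:z} the other terms contribute at most
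\[ |z|^{-1/2}\cdot d\sqrt{2/q}\cdot T=d^2\sqrt{2q|z|/X}\le\sqrt6\,d^2X^{-1/4}.\qedhere \]
\end{proof}

\section{The energy increment argument}\label{sec:energy}

Fix a square-difference-free set $A\subseteq[X]$ with $|A|=\alpha X>0$, and define a measure on $[-\frac12,\frac12]$ by
\[ d\sigma(\theta):=\frac1{|A|}\Big|\sum_{x\in A}e(x\theta)\Big|^2d\theta. \]
By orthogonality, $\sigma$ has total mass $1$ and
\begin{equation}\label{eq:orth}
\int e(n^2\theta)\,d\sigma=0\qquad\text{for all integers }n\ne0.
\end{equation}
For $d\in\N$ set
\[ u(d):=\int z^{-1/2}g_\theta(d)\,d\sigma,\qquad\En(d):=\int|z|^{-1/2}\mathbf 1_{q\mid d^2}\,d\sigma. \]
Clearly $|u(d)|\le1$ and $0\le\En(d)\le1$. When $|\theta|\le1/(6X)$ we have $q=1$, $|z|^{-1/2}\ge\frac34$ and $\Re\sum_{x\in A}e(x\theta)\ge|A|/2$, and so
\begin{equation}\label{eq:start}
\En(1)\ge\frac1{3X}\cdot\frac34\cdot\frac{|A|}{4}=\frac{\alpha}{16}.
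\end{equation}
The first of the next two propositions is the increment, and the second controls its error term.

\begin{proposition}\label{prop:increment}
For every $d\in\N$ we have
\[ \E\,\En(dY)\ge\tfrac32\En(d)-\tfrac1{\sqrt2}\Re u(d). \]
\end{proposition}

\begin{proposition}\label{prop:error}
Let $c$ be as in Lemma~\ref{lem:tail}. For $0\le j\le c\sqrt L$ we have $|\E u(D_j)|\le e^{-\sqrt L}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Propositions~\ref{prop:increment} and~\ref{prop:error}]
Write $\En_j:=\E\,\En(D_j)$, and suppose that $|\E u(D_j)|\le\eps$ for $0\le j<J$. Averaging Proposition~\ref{prop:increment} over $d=D_j$ gives $\En_{j+1}\ge\frac32\En_j-\eps$, that is,
\[ \En_{j+1}-2\eps\ge\tfrac32(\En_j-2\eps)\qquad(0\le j<J). \]
Since $\En_J\le1$, it follows from \eqref{eq:start} that
\begin{equation}\label{eq:iterate}
\alpha/16\le\En_0\le(2/3)^J+2\eps.
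\end{equation}
By Proposition~\ref{prop:error} we may take $J=\lceil c\sqrt L\rceil$ and $\eps=e^{-\sqrt L}$. This proves the theorem for all $X$ larger than some absolute constant $X_0$. For $10\le X\le X_0$, the set $A$ contains no two consecutive integers, so $\alpha\le\frac23$, and it suffices to decrease $c_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:increment}]
Let $r:=q/(q,d^2)$. For every $\theta$,
\begin{equation}\label{eq:pointwise}
\tfrac1{\sqrt2}\Re\big(z^{-1/2}g_\theta(d)\big)\ge|z|^{-1/2}\big(\tfrac32\mathbf 1_{q\mid d^2}-r^{-1/2}\big).
\end{equation}
Indeed, if $q\mid d^2$ then $r=g_\theta(d)=1$, and this follows from $|\arg z^{-1/2}|\le\pi/4$. Otherwise it follows from $|g_\theta(d)|\le\sqrt{2/r}$. Now $r\mid Y$ implies $q\mid(dY)^2$, so \eqref{eq:Y} gives
\[ r^{-1/2}\le\Prob\big(q\mid(dY)^2\big). \]
Insert this in \eqref{eq:pointwise} and integrate against $\sigma$.
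\end{proof}

\section{Completing the argument}\label{sec:complete}

It remains to prove Proposition~\ref{prop:error}. Let
\[ h_\theta(n):=\sum_{d\mid n}\mu(n/d)g_\theta(d). \]
If $x$ is uniformly distributed in $\Z/q\Z$, then its multiple $dx$ is uniformly distributed in the subgroup generated by $(d,q)$. Thus $g_\theta(d)=g_\theta((d,q))$, and M\"obius inversion gives
\begin{equation}\label{eq:g-h}
g_\theta(d)=\sum_{n\mid d}h_\theta(n)\mathbf 1_{n\mid q}\qquad\text{for all }d\in\N.
\end{equation}
Inverting \eqref{eq:g-h} shows that $h_\theta(n)=h_\theta(n)\mathbf 1_{n\mid q}$. In other words, $h_\theta$ is supported on the divisors of~$q$.

\begin{lemma}\label{lem:mobius}
For any random positive integer $D$,
\[ |\E u(D)|\le\frac7R+\sup_\theta\sum_{n\mid q,\ n>R}|h_\theta(n)|\,\Prob(n\mid D). \]
\end{lemma}

\begin{proof}
By \eqref{eq:orth} we have $\int\Theta_d\,d\sigma=d/\sqrt X$, so Lemma~\ref{lem:theta} gives $|u(d)|\le4d^2X^{-1/4}$. By \eqref{eq:g-h} and the support property,
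\[ \E u(D)=\sum_{n\le X}\Prob(n\mid D)\int z^{-1/2}h_\theta(n)\,d\sigma. \]
The integral equals $\sum_{d\mid n}\mu(n/d)u(d)$, which has modulus at most $4\zeta(2)n^2X^{-1/4}$. Hence the terms with $n\le R$ contribute at most $7R^3X^{-1/4}=7/R$. The terms with $n>R$ contribute at most the stated supremum, because $|z|\ge1$ and $\sigma$ has mass $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Since $|g_\theta|\le1$, we have $|h_\theta(n)|\le\tau(n)$. Lemmas~\ref{lem:mobius} and~\ref{lem:tail} now give
\[ |\E u(D_j)|\le7e^{-L/16}+e^{-L/(32\log L)}\le e^{-\sqrt L}.\qedhere \]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{The reach of the energy increment approach}\label{sec:limit}

In this final section we run the same iteration for longer and recover \cite[Corollary~1.2]{FL}.

\begin{proposition}\label{prop:FL}
For some absolute constant $c_1>0$ and all large $X$, we have $\alpha\le\exp(-c_1\sqrt{L\log L})$.
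\end{proposition}

Put $y:=\sqrt{L/\log L}$ and $K:=\sqrt{L\log L}$, so that $K=L/y=y\log L$. We estimate separately the two factors in the sum in Lemma~\ref{lem:mobius}. The first estimate follows \cite{FL}.

\begin{lemma}\label{lem:h}
For every $\theta$ we have $\sum_n|h_\theta(n)|\le e^{\sqrt L}$.
\end{lemma}

\begin{proof}
Let $q_*\le q$ be the least positive integer with $q\mid q_*^2$. Given $d\in\N$, write $d=d_0t$ and $q_*=d_0k$ with $(t,k)=1$, and let $r:=q/(q,d_0^2)$ be the reduced denominator of $ad_0^2/q$. Then $r\mid k^2$, so $t$ is invertible modulo $r$, and $g_\theta(d)=g_\theta(d_0)$. As in Section~\ref{sec:complete}, it follows that $h_\theta$ is supported on the divisors of $q_*$. Also $q\mid(d_0r)^2$, so $r\ge k$ by the minimality of $q_*$. Thus Lemma~\ref{lem:theta} gives $|g_\theta(q_*/k)|\le\sqrt{2/k}$ for every $k\mid q_*$, and
\[ \sum_n|h_\theta(n)|\le\sum_{n\mid q_*}\sum_{d\mid n}|g_\theta(d)|\le\sqrt2\sum_{k\mid q_*}\tau(k)k^{-1/2}. \]
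Now apply \eqref{eq:euler} to $q_*$.
\end{proof}

\begin{lemma}\label{lem:sharp}
For $n\in[X]$ and $0\le j\le K/10$ we have $\Prob(n\mid D_j)\le e^{O(j)}n^{-1/y}$.
\end{lemma}

\begin{proof}
We may assume that $j\ge1$. By independence, $n^{1/y}\Prob(n\mid D_j)$ is the product of the factors $p^{k/y}\Prob(p^k\mid D_j)$ over the prime powers $p^k$ exactly dividing $n$. If $p\le y^2$, Markov's inequality bounds such a factor by
\[ \big(\E p^{v_p/y}\big)^j=\Big(1+\frac{p^{1/y}-1}{p^{1/2}-p^{1/y}}\Big)^j\le\exp\Big(O\Big(\frac{j\log y}{y\sqrt p}\Big)\Big). \]
By \eqref{eq:cheb}, these primes contribute at most $e^{O(j)}$ in total.

We claim that each factor with $p>y^2$ is at most $1$. The exponent of $p$ in $D_j$ is distributed as the number of heads before the $j$th tail, in tosses of a coin which shows heads with probability $p^{-1/2}$. If this number is at least $k$, then each of the first $k$ waiting times for a head is at most $j$. These waiting times are independent, so
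\[ \Prob(p^k\mid D_j)\le\rho^k,\qquad\text{where }\rho:=1-(1-p^{-1/2})^j. \]
If $p\ge L^4$, then $\rho\le jp^{-1/2}\le p^{-1/4}\le p^{-1/y}$. If $y^2<p<L^4$, then
\[ 1-\rho\ge e^{-2j/y}\ge L^{-1/5}\ge(\log p)/y, \]
and again $\rho\le p^{-1/y}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:FL}]
Let $c'\le\frac1{10}$ be a sufficiently small positive absolute constant. Since $R^{-1/y}=e^{-K/16}$, Lemmas~\ref{lem:mobius}, \ref{lem:h} and~\ref{lem:sharp} give
\[ |\E u(D_j)|\le7/R+\exp\big(\sqrt L+O(j)-K/16\big)\le e^{-K/32}\qquad(0\le j\le c'K). \]
Apply \eqref{eq:iterate} with $J=\lceil c'K\rceil$ and $\eps=e^{-K/32}$.
\end{proof}

\begin{remark}
One should not expect the method to go further. It uses only that $\sigma$ is a probability measure which satisfies \eqref{eq:orth} and has mass $\gg\alpha$ within $1/(6X)$ of the origin, so it is essentially dual to the van der Corput method. Fan and Lott \cite[Theorem~1.3]{FL} show that the latter cannot improve on \eqref{eq:FL}, except in the value of $c$.
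\end{remark}

\end{document}
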